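# A short proof of the Hu–Mathas theorems on quiver Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Mathas proved that their quiver Schur algebras are graded cellular and Morita equivalent to the cyclotomic Schur algebras. They also proved that, for the linear quiver over $\mathbb C$, the Khovanov–Lauda–Rouquier (KLR) grading agrees with the Koszul grading of parabolic category $\mathcal O$. We give short proofs of these results. The two gradings are compared by a matrix computation and a dimension count, with no geometry of quivers, categorical actions or rigidity arguments.

## 1. Introduction

Fix a field $K$, integers $n,\ell\ge1$, a multicharge $\kappa\in\mathbb Z^\ell$, and an integer $e$ with $e=0$ or $e>n$. Let $R$ be the corresponding cyclotomic KLR algebra, and let $\mathcal P$ be the set of $\ell$-multipartitions of $n$, ordered by dominance. The quiver Schur algebra of [HM] is
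$$S=\operatorname{End}_R(G),\qquad G=\bigoplus_{\mu\in\mathcal P}G^\mu,\qquad G^\mu=e^\mu y^\mu R\langle-\deg \mathfrak t^\mu\rangle .$$
The notation is recalled in §2. Sorting by residue content $\beta$ gives $R=\bigoplus R_\beta$, $S=\bigoplus S_\beta$ and $\mathcal P=\bigsqcup\mathcal P_\beta$. We prove all three main theorems of [HM].

**Theorem 1** ([HM, Theorem A]). *The algebra $S$ is a quasi-hereditary graded cellular algebra with poset $\mathcal P$, standard modules $\Delta^\lambda$ and simple modules $L^\lambda$. Let $S^{\rm DJM}$ be the cyclotomic Schur algebra for any Hecke parameter $\xi\in K^\times$ of quantum characteristic $e$. There is an equivalence of ungraded highest weight categories $S\text{-mod}\simeq S^{\rm DJM}\text{-mod}$ preserving the labels of standard and simple modules.*

For the second theorem we order the multicharge so that $\kappa_1\ge\dots\ge\kappa_\ell$. This is the convention under which [HM, §7] defines the block $\mathcal O_\beta$ of parabolic category $\mathcal O$. We give $\mathcal O_\beta$ its Koszul grading.

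**Theorem 2** ([HM, Theorems B and C]). *Let $e=0$ and $K=\mathbb C$.*

*(a) There is a graded equivalence $\mathsf E:\mathcal O_\beta\to S_\beta\text{-gmod}$ sending the parabolic Verma module $\Delta^\lambda_{\mathcal O}$ to $\Delta^\lambda$ and its head to $L^\lambda$. In particular, $S_\beta\text{-gmod}$ is Koszul.*

*(b) The graded endomorphism algebra of the sum of the indecomposable projective-injective objects of $\mathcal O_\beta$ is graded Morita equivalent to $R_\beta$. The resulting graded Schur functor $\mathsf F^{\mathcal O}:\mathcal O_\beta\to R_\beta\text{-gmod}$ and the Schur functor $\mathsf F$ of $S_\beta$ satisfy $\mathsf F^{\mathcal O}\cong\mathsf F\circ\mathsf E$.*

### Previous proofs

Hu and Mathas prove Theorem 1 using special reduced expressions, a second cellular basis of $R$, strong dominance results, and an explicit splitting of permutation modules. I know of three routes to Theorem 2.

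* The proof in [HM] takes positivity of the grading from the geometric work of Stroppel and Webster [SW], and graded decomposition numbers from [BK3]. It then uses parabolic–singular Koszul duality, graded BGG resolutions and rigidity of projective-injective modules. Maksimau [Mak] extends this method to cyclic quivers.
* Webster's note [W1] realizes his tensor product algebras as Ext-algebras in a dual category $\mathcal O$, using $D$-modules and parabolic $W$-algebras. These algebras are graded Morita equivalent to $S$ [W2].
* One can use graded categorical actions on tensor product algebras and on $\mathcal O$, together with uniqueness theorems for categorifications. See [W2, LW, SS, BLW]. These methods also give more general results.

### What is new

The contribution of this paper is the proof. It has four steps.

1. A short induction and a rank estimate give a basis of $G^\mu$.
2. Counting indecomposable summands gives the Morita equivalence in Theorem 1.
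3. Let $D$ and $D_{\mathcal O}$ be the two graded decomposition matrices, and let $Z$ be the matrix of graded characters of the $\Delta^\lambda$. Both $D^{-1}Z$ and $D_{\mathcal O}^{-1}Z$ are invariant under $q\mapsto q^{-1}$. Since $D$ and $D_{\mathcal O}$ agree at $q=1$, this forces $D=D_{\mathcal O}$.
4. The two basic algebras therefore have the same graded dimension. This forces the KLR grading to be the radical grading.

We quote the KLR isomorphism theorem, the homogeneous cellular basis of $R$, Brundan and Kleshchev's *ungraded* equivalence with $\mathcal O$, and the standard facts about the Koszul grading of $\mathcal O$. All of these are also used in [HM], and none of them compares the two gradings. No result of [HM] is used.

Several ideas have precedents. The right ideals in §3 occur in [DJM] and [W2], and the cellularity argument is that of [DJM]. The matrix $Z$ underlies the algorithm that [HM] derives from its main results. Lemma 7 is an elementary form of facts due to Jimbo and Lusztig; compare [FKK] and [Lu, §27.3]. The idea of deducing graded decomposition numbers from ungraded ones by bar-invariance comes from [BK3]; see also [Mat, §3].

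## 2. Notation and quoted results on Hecke algebras

Modules are finite-dimensional right modules, and Hom and End include maps of all degrees. The shift $\langle 1\rangle$ multiplies $\dim_q$ by $q$. *Bar-invariant* means fixed by $q\mapsto q^{-1}$. A matrix $(W_{\lambda\mu})$ is *unitriangular* if $W_{\mu\mu}=1$ and $W_{\lambda\mu}=0$ unless $\lambda\trianglerighteq\mu$.

The algebra $R$ has generators $e(\mathbf i)$ for $\mathbf i\in(\mathbb Z/e\mathbb Z)^n$, together with $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. An anti-involution $*$ fixes them all. The $e(\mathbf i)$ are orthogonal idempotents with sum $1$. The $y_k$ are nilpotent, have degree $2$, and commute with each other and with the $e(\mathbf i)$. The defining relations give, for $f\in K[y_1,\dots,y_n]$,
$$\psi_r\,f\,e(\mathbf i)=(s_rf)\,e(s_r\mathbf i)\,\psi_r\qquad\text{if } i_r\ne i_{r+1}\text{ or } s_rf=f. \tag{1}$$

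The node $(r,b,l)$, in row $r$ and column $b$ of component $l$, has residue $\kappa_l+b-r \bmod e$. For a tableau $\mathfrak s$, write $\operatorname{res}\mathfrak s$ for its residue sequence and $\operatorname{comp}_{\mathfrak s}(k)$ for the component containing $k$.

For standard $\mathfrak s$, consider the shape occupied by $1,\dots,k$. Let $d_k(\mathfrak s)$ be its number of addable nodes minus its number of removable nodes, counting only nodes that have the residue of $k$ and lie in a later row or component than $k$. Then $\deg\mathfrak s=\sum_kd_k(\mathfrak s)$.

Let $\mathfrak t^\lambda$ be the tableau filled in order along the rows of successive components. Put $\mathbf i^\lambda=\operatorname{res}\mathfrak t^\lambda$, $e^\lambda=e(\mathbf i^\lambda)$ and $y^\lambda=\prod_k y_k^{d_k(\mathfrak t^\lambda)}$. For $\mathfrak s\in\operatorname{Std}(\lambda)$ choose a reduced expression with $\mathfrak s=\mathfrak t^\lambda s_{r_1}\cdots s_{r_p}$, and set
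$$\psi_{\mathfrak s}=\psi_{r_1}\cdots\psi_{r_p},\qquad \psi_{\mathfrak{st}}=\psi_{\mathfrak s}^*\,e^\lambda y^\lambda\,\psi_{\mathfrak t}.$$
Then $e(\mathbf i)\psi_{\mathfrak{st}}=\delta_{\mathbf i,\operatorname{res}\mathfrak s}\,\psi_{\mathfrak{st}}$.

A *colouring* is a weakly increasing map $c:\{1,\dots,n\}\to\{1,\dots,\ell\}$. An example is $c_\mu=\operatorname{comp}_{\mathfrak t^\mu}$. Inequalities between such maps are pointwise.

Suppose that $\xi\in K^\times$ has quantum characteristic $e$. Put $\xi^{(i)}=\xi^i$ if $\xi\ne1$, and $\xi^{(i)}=i$ if $\xi=1$. Let $H$ be the cyclotomic Hecke algebra, degenerate if $\xi=1$, with generators $T_r,L_k$ and parameters $Q_l=\xi^{(\kappa_l)}$. Put
$$u_c=\prod_{k=1}^n\ \prod_{l>c(k)}(L_k-Q_l),\qquad x_\mu=\sum_{w\in\mathfrak S_\mu}T_w,\qquad m_\mu=u_{c_\mu}x_\mu=x_\mu u_{c_\mu}.$$
By definition, $M^\mu=m_\mu H$ and $S^{\rm DJM}=\operatorname{End}_H(\bigoplus_\mu M^\mu)$. When $\xi$ exists we have the following facts.

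* **(H1)** [HM1] The $\psi_{\mathfrak{st}}$ form a graded cellular basis of $R$, with $\deg\psi_{\mathfrak{st}}=\deg\mathfrak s+\deg\mathfrak t$. The algebra $R$ is Frobenius.
* **(H2)** [BK2] There is an isomorphism $H\cong R$ under which $(L_k-\xi^{(i_k)})e(\mathbf i)$ is a nonzero scalar multiple of $y_ke(\mathbf i)$.
* **(H3)** [HM1, §5] The $\psi$-basis and the Murphy basis of $H$ define the same cell ideals. In particular, $m_\mu\in R^{\trianglerighteq\mu}\setminus R^{\triangleright\mu}$.
* **(H4)** [AK; Ar; AMR, §6] With the $Q_l$ indeterminates, the Hecke algebra is free over $K[Q_1,\dots,Q_\ell]$ and split semisimple over the fraction field. Its simple modules have bases indexed by the sets $\operatorname{Std}(\lambda)$. The $L_k$ act diagonally, and the eigenvalue is $Q_l$ when $k$ occupies the node $(1,1,l)$.

We also use the general theory of graded cellular algebras [GL; HM1, §2]. If every cell has a nonzero bilinear form, the algebra is quasi-hereditary, with one simple module for each cell. The simple heads of the cell modules are graded self-dual. The graded decomposition matrix $D$ is unitriangular, and the graded Cartan matrix is $D^{\rm T}D$.

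## 3. Proof of Theorem 1

For a colouring $c$ put
$$d_k(c,\mathbf i)=\#\{l>c(k):\kappa_l\equiv i_k\},\qquad \eta_c=\sum_{\mathbf i}\prod_k y_k^{d_k(c,\mathbf i)}\,e(\mathbf i).$$
These elements have three properties.

(i) If $c'\le c$ then $\eta_{c'}\in\eta_cR$.

(ii) If $c(r)=c(r+1)$ then $\psi_r\eta_c=\eta_c\psi_r$, by (1).

(iii) We have $d_k(\mathfrak t^\mu)=d_k(c_\mu,\mathbf i^\mu)$, and hence $e^\mu y^\mu=\eta_{c_\mu}e^\mu$.

To see (iii), restrict $\mathfrak t^\mu$ to $1,\dots,k$. There are no removable nodes after $k$. The addable nodes in later rows or components are the first node of the next row and the first nodes of the later components. The residue of the former differs from that of $k$ by an integer between $1$ and $n$, so it is not counted.

**Lemma 3.** *Let $\mathfrak s=\mathfrak t^\lambda s_{r_1}\cdots s_{r_p}$, with the expression reduced, and let $c$ be a colouring with $\operatorname{comp}_{\mathfrak s}\le c$. Then $\psi_{r_p}\cdots\psi_{r_1}e^\lambda y^\lambda\in\eta_cR$.*

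*Proof.* We use induction on $p$. The case $p=0$ follows from (i) and (iii).

Let $p>0$ and $r=r_p$. By (i) we may replace $c$ by the smallest possible colouring, $c(k)=\max_{j\le k}\operatorname{comp}_{\mathfrak s}(j)$. The expression is reduced, so $r+1$ precedes $r$ in the row reading of $\mathfrak s$. Thus $\operatorname{comp}_{\mathfrak s}(r+1)\le\operatorname{comp}_{\mathfrak s}(r)$, which gives $c(r)=c(r+1)$. Hence $\operatorname{comp}_{\mathfrak ss_r}\le c$. By induction and (ii), our element lies in $\psi_r\eta_cR\subseteq\eta_cR$. ∎

**Proposition 4.** *The $\psi_{\mathfrak{st}}$ with $\operatorname{comp}_{\mathfrak s}\le c$ form a basis of $\eta_cR$. This statement and (H1) hold over every field.*

*Proof.* First suppose that $\xi$ exists. The listed elements are linearly independent, and they lie in $\eta_cR$ by Lemma 3. It remains to bound the dimension.

By (H2), $(L_k-Q_l)e(\mathbf i)$ is a nonzero multiple of $y_ke(\mathbf i)$ if $\kappa_l\equiv i_k$. Otherwise it is invertible in $K[y_k]e(\mathbf i)$. Hence
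$$\eta_cR=u_cH. \tag{2}$$
The dimension of this space is the rank of left multiplication by $u_c$. That is at most the corresponding rank when the $Q_l$ are indeterminates.

Suppose that $\operatorname{comp}_{\mathfrak s}(k)=l>c(k)$. The entry $k'$ of $\mathfrak s$ at $(1,1,l)$ satisfies $k'\le k$, so $l>c(k')$. Thus $L_{k'}-Q_l$ is a factor of $u_c$, and it kills the basis vector indexed by $\mathfrak s$ in (H4). The generic rank is therefore at most
$$\sum_\lambda\#\{\mathfrak s\in\operatorname{Std}(\lambda):\operatorname{comp}_{\mathfrak s}\le c\}\cdot\#\operatorname{Std}(\lambda),$$
as required.

Now let $K$ be arbitrary. Both statements can be checked after extending the field. This settles $e=0$, since we can adjoin a transcendental $\xi$.

If $e>n$, each $\beta$ omits some residue $j$. Lift all residues, including those of the $\kappa_l$, to $\{j,\dots,j+e-1\}\subset\mathbb Z$. The presentation of $R_\beta$ becomes that of a summand of a KLR algebra with $e=0$. For multipartitions in $\mathcal P_\beta$, the integers $\kappa_l+b-r$ lie in $(j,j+e)$ for all nodes, and in $[j,j+e]$ for all addable nodes. So the tableaux, their degrees, and the elements $\eta_c$ and $\psi_{\mathfrak{st}}$ are unchanged by the lift. The case $e=0$ applies. ∎

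For a pair $x=(c,\mathbf i)$ put
$$g_x=\eta_ce(\mathbf i),\qquad \delta_x=\sum_kd_k(c,\mathbf i),\qquad G_x=g_xR\langle-\delta_x\rangle,$$
$$\operatorname{Std}^x(\lambda)=\{\mathfrak s\in\operatorname{Std}(\lambda):\operatorname{res}\mathfrak s=\mathbf i,\ \operatorname{comp}_{\mathfrak s}\le c\}.$$
Multiplying Proposition 4 on the left by $e(\mathbf i)$ shows that $g_xR$ has basis $\{\psi_{\mathfrak{st}}:\mathfrak s\in\operatorname{Std}^x\}$. We identify $\mu\in\mathcal P$ with the pair $(c_\mu,\mathbf i^\mu)$. By (iii), this pair gives the module $G^\mu$.

**Proposition 5.** *For any finite set $\mathcal X\supseteq\mathcal P$ of pairs, $\operatorname{End}_R(\bigoplus_{x\in\mathcal X}G_x)$ is a quasi-hereditary graded cellular algebra with poset $\mathcal P$.*

*Proof.* Since $R$ is self-injective, every homomorphism between right ideals is left multiplication by an element of $R$. So $f\mapsto f(g_y)$ identifies $\operatorname{Hom}_R(G_y,G_x)$ with $g_xR\cap Rg_y$. As $Rg_y=(g_yR)^*$, this Hom space has the basis
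$$\Psi^{xy}_{\mathfrak{st}}:g_yh\mapsto\psi_{\mathfrak{st}}h,\qquad \mathfrak s\in\operatorname{Std}^x(\lambda),\ \mathfrak t\in\operatorname{Std}^y(\lambda),\ \lambda\in\mathcal P.$$
The degree of $\Psi^{xy}_{\mathfrak{st}}$ is $(\deg\mathfrak s-\delta_x)+(\deg\mathfrak t-\delta_y)$.

For $f:G_y\to G_x$ define $f^*:G_x\to G_y$ by $f^*(g_x)=f(g_y)^*$. Then $(\Psi^{xy}_{\mathfrak{st}})^*=\Psi^{yx}_{\mathfrak{ts}}$. Given also $f':G_z\to G_y$, write $f(g_y)=ag_y$ and $f'(g_z)=g_yh$. Both $(ff')^*$ and $f'^*f^*$ send $g_x$ to $h^*g_ya^*$. Hence $*$ is an anti-involution.

By (H1),
$$\Psi^{xy}_{\mathfrak{st}}f'(g_z)=\psi_{\mathfrak{st}}h\equiv\sum_{\mathfrak v}r_{\mathfrak{tv}}(h)\,\psi_{\mathfrak{sv}}\pmod{R^{\triangleright\lambda}},$$
with coefficients independent of $(x,\mathfrak s)$. This element lies in $g_xR\cap Rg_z$, so its expansion involves only basis elements of that space. This proves cellularity.

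Finally, the cell $\lambda$ contains the idempotent $1_\lambda=\Psi^{\lambda\lambda}_{\mathfrak t^\lambda\mathfrak t^\lambda}$, the identity of $G^\lambda$. So its bilinear form is nonzero. ∎

Taking $\mathcal X=\mathcal P$ proves the first assertion of Theorem 1. It also gives
$$Z_{\lambda\mu}:=\dim_q\Delta^\lambda1_\mu=\sum_{\mathfrak s\in\operatorname{Std}^\mu(\lambda)}q^{\deg\mathfrak s-\deg\mathfrak t^\mu}. \tag{3}$$
As an idempotent basis element in the cell $\mu$, the element $1_\mu$ has rank one on $\Delta^\mu$ and kills $\Delta^\lambda$ unless $\lambda\trianglerighteq\mu$. So $Z$ is unitriangular.

Put $D_{\lambda\nu}=[\Delta^\lambda:L^\nu]_q$ and $X_{\nu\mu}=\dim_qL^\nu1_\mu$. Since $L^\nu$ is self-dual and $1_\mu^*=1_\mu$, we have
$$Z=DX,\qquad\text{with $X$ unitriangular and bar-invariant.} \tag{4}$$

**End of the proof of Theorem 1.** Forget the gradings. Write $\operatorname{add}G$ for the class of direct sums of summands of $G$.

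The simple modules of an endomorphism algebra correspond to the isomorphism classes of indecomposable summands. By Proposition 5, enlarging $\mathcal X$ does not change their number. So every $G_x$ lies in $\operatorname{add}G$, and hence so does every $\eta_cR$. The constant colouring $c=\ell$ gives
$$R\in\operatorname{add}G. \tag{5}$$

We have $x_\mu^2=(\sum_{w\in\mathfrak S_\mu}\xi^{\ell(w)})x_\mu$, and the scalar is nonzero because $e=0$ or $e>n$. Since $x_\mu$ commutes with $u_{c_\mu}$, the module $M^\mu$ is a summand of $u_{c_\mu}H$. By (2), $M^\mu\in\operatorname{add}G$.

Let $Y^\lambda$ be the indecomposable summand of $G$ corresponding to $L^\lambda$. By (4), $G^\lambda$ is the sum of $Y^\lambda$ and copies of modules $Y^\nu$ with $\nu\triangleright\lambda$. Regard these summands as right ideals.

Maps between right ideals are left multiplications. So whether a right ideal lies in a given two-sided ideal depends only on its isomorphism class. Each $G^\lambda$ lies in $R^{\trianglerighteq\lambda}$, so each $Y^\lambda$ does. Since $G^\lambda$ does not lie in $R^{\triangleright\lambda}$, neither does $Y^\lambda$.

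By (H3), every summand $Y^\lambda$ of $M^\mu$ therefore has $\lambda\trianglerighteq\mu$, and $Y^\mu$ occurs. Thus $G$ and $\bigoplus_\mu M^\mu$ have the same indecomposable summands, and $S$ is Morita equivalent to $S^{\rm DJM}$.

The $\mu$-weight space of the image of $L^\lambda$ has dimension equal to the multiplicity of $Y^\lambda$ in $M^\mu$. So this image has highest weight $\lambda$, which means that it is the simple $S^{\rm DJM}$-module labelled by $\lambda$. The labelled simple modules and the order determine the standard modules. ∎

## 4. A computation in tensor space

From now on $e=0$, $K=\mathbb C$ and $\kappa_1\ge\dots\ge\kappa_\ell$. Adding a constant to all $\kappa_l$ only renames residues, so assume that $\kappa_\ell=n$. All nodes of multipartitions of $n$ then have positive residue.

Put $N_l=\kappa_1+\dots+\kappa_l$ and $N=N_\ell$. The positions $N_{l-1}+1,\dots,N_l$ of a sequence form its $l$th *column*. A sequence is *column-strict* if each column is strictly decreasing.

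Let $a(\lambda)$ be the sequence whose $l$th column is $(\lambda^{(l)}_r+\kappa_l+1-r)_{1\le r\le\kappa_l}$. For $i\ge1$ we have the usual dictionary.

* The partition $\lambda^{(l)}$ has an addable $i$-node exactly when column $l$ contains $i$ but not $i+1$. Adding the node changes this $i$ to $i+1$.
* It has a removable $i$-node exactly when column $l$ contains $i+1$ but not $i$.

In particular, the $a(\lambda)$ with $\lambda\in\mathcal P_\beta$ are the column-strict members of one $\mathfrak S_N$-orbit.

Let $\mathbb T_m$ be the $\mathbb Q(q)$-vector space with basis $v_a$, for $a\in\mathbb Z_{>0}^m$. For $1\le j<m$ define
$$v_aC_j=\begin{cases}v_{as_j}+q\,v_a,&a_j>a_{j+1},\\ (q+q^{-1})\,v_a,&a_j=a_{j+1},\\ v_{as_j}+q^{-1}v_a,&a_j<a_{j+1}.\end{cases}$$
This is a direct sum of parabolic modules for the Hecke algebra of $\mathfrak S_m$. It is generated by the $v_a$ with $a$ weakly decreasing. We use two standard facts [KL, §2.3; So, §3].

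* **(K1)** There is an involution $x\mapsto\bar x$, semilinear for $q\mapsto q^{-1}$, that commutes with the $C_j$ and fixes $v_a$ for weakly decreasing $a$. In general, $\bar v_a-v_a$ involves only rearrangements $b\ne a$ with $b_1+\dots+b_k\ge a_1+\dots+a_k$ for all $k$.
* **(K2)** The Kazhdan–Lusztig basis $\underline v_a=\sum_bp_{ba}v_b$ is fixed by this involution. The space $\mathbb T_mC_j$ lies in the span of the $\underline v_a$ with $a_j\le a_{j+1}$.

Here $p_{ba}=q^{\ell(w)-\ell(u)}P_{u,w}(q^{-2})$, where $u$ and $w$ are the longest permutations taking the weakly decreasing rearrangement to $b$ and $a$ respectively.

Let $U_l\subseteq\mathbb T_{N_l}$ be the sum of the spaces $\mathbb T_{N_l}C_j$ for which $j$ and $j+1$ lie in the same column. Call $x\in\mathbb T_{N_l}$ *good* if $\bar x-x\in U_l$.

If a column of $a$ has a repeated entry, then $v_a\in U_l$. Indeed, modulo $\mathbb T_{N_l}C_j$, swapping distinct entries in positions $j,j+1$ multiplies $v_a$ by $-q^{\pm1}$, while equal entries there give $v_a\equiv0$. Only the $C_j$ belonging to that column are needed.

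Let $\varepsilon_k$ be the $k$th unit vector, and define
$$F_iv_a=\sum_{k:\,a_k=i}q^{\#\{h>k:\,a_h=i\}-\#\{h>k:\,a_h=i+1\}}\,v_{a+\varepsilon_k}.$$
Let $\iota_l:\mathbb T_{N_{l-1}}\to\mathbb T_{N_l}$ append the column $\omega=(\kappa_l,\dots,2,1)$, which encodes the empty partition.

**Lemma 6.** *The operator $F_i$ commutes with every $C_j$.*

*Proof.* The terms with $k\ne j,j+1$ clearly commute with $C_j$, so we may assume that $m=2$. Then
$$F_iv_{(i,i)}=v_{(i+1,i)}C_1,\qquad F_iv_{(i+1,i)}=v_{(i+1,i+1)},\qquad F_iv_{(i,i+1)}=q^{-1}v_{(i+1,i+1)}.$$
Together with $C_1^2=(q+q^{-1})C_1$, these formulas give the claim on these three vectors. On any other basis vector, $F_i$ is zero or changes one entry without changing the relative order. ∎

**Lemma 7.** *The maps $F_i$ and $\iota_l$ send good vectors to good vectors.*

*Proof.* By Lemma 6, $F_i$ preserves $U_l$. We show that it commutes with the involution. Again by Lemma 6, it suffices to show that $F_iv_a$ is fixed when $a$ is weakly decreasing.

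Let the entries equal to $i$ occupy positions $k,\dots,k+r$, and put $x_t=\sum_{s=0}^tq^{t-s}v_{a+\varepsilon_{k+s}}$ and $x_{-1}=0$. Then $x_0$ is fixed, and
$$x_tC_{k+t}=x_{t+1}+x_{t-1}\qquad(0\le t<r).$$
So $x_r=F_iv_a$ is fixed.

For $\iota_l$, let $U'\subseteq U_l$ be the sum of the spaces $\mathbb T_{N_l}C_j$ belonging to the last column. Since $\iota_lU_{l-1}\subseteq U_l$, it suffices to prove that
$$\overline{\iota_lx}-\iota_l\bar x\in U'\qquad\text{for all }x.$$
The $C_j$ with $j<N_{l-1}$ commute with $\iota_l$ and preserve $U'$. So we may take $x=v_a$ with $a$ weakly decreasing.

Let $v_b$ occur in $\bar v_{(a,\omega)}-v_{(a,\omega)}$. By (K1), the last column of $b$ has sum at most $1+\dots+\kappa_l$. If its entries were distinct, it would be a rearrangement of $\omega$, and the rest of $b$ would be a rearrangement of $a$. As $a$ and $\omega$ are weakly decreasing, the inequalities in (K1) would force $b=(a,\omega)$, which is excluded. So the last column has a repeated entry, and $v_b\in U'$. ∎

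**Proposition 8.** *For each $\mu\in\mathcal P$ there is a good vector $z_\mu\in\mathbb T_N$ with*
$$z_\mu\equiv\sum_\lambda Z_{\lambda\mu}v_{a(\lambda)}\pmod{U_\ell}.$$

*Proof.* Start with $1\in\mathbb T_0=\mathbb Q(q)$. For $l=1,\dots,\ell$ in turn, apply $\iota_l$, and then apply $F_{i^\mu_k}$ for each $k$ with $c_\mu(k)=l$, in increasing order. The result $z_\mu$ is good by Lemma 7.

By the dictionary, $F_i$ acts modulo $U_l$ by adding an $i$-node to one of the first $l$ components in all possible ways. The exponent of $q$ is the number of addable minus removable $i$-nodes in the later components, up to component $l$.

The terms of $z_\mu$ are therefore indexed by the standard tableaux $\mathfrak s$ with $\operatorname{res}\mathfrak s=\mathbf i^\mu$ and $\operatorname{comp}_{\mathfrak s}\le c_\mu$. When $k$ is added, the components after $c_\mu(k)$ are empty and have not yet been appended. Their contribution to $d_k(\mathfrak s)$ is $d_k(c_\mu,\mathbf i^\mu)=d_k(\mathfrak t^\mu)$. The component containing $k$ contributes nothing, since $e=0$. So the total exponent is $\deg\mathfrak s-\deg\mathfrak t^\mu$, as in (3). ∎

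## 5. Proof of Theorem 2

### Quoted results on category $\mathcal O$

Let $V(a)$ be the Verma module for $\mathfrak{gl}_N(\mathbb C)$ of highest weight $(a_1,a_2+1,\dots,a_N+N-1)$, and let $L(a)$ be its head. The category $\mathcal O_\beta$ is the Serre subcategory of $\mathcal O$ generated by the $L(a(\lambda))$ with $\lambda\in\mathcal P_\beta$. Its standard objects are the parabolic Verma modules $\Delta^\lambda_{\mathcal O}$ for the Levi subalgebra $\bigoplus_l\mathfrak{gl}_{\kappa_l}$.

Let $A_{\mathcal O}$ be the basic algebra of $\mathcal O_\beta$. Let $B$ be the basic algebra of the block of ordinary category $\mathcal O$ containing it. Besides textbook facts [Hu], we use the following.

* **(O1)** [BK1, Theorem C and §6; see BK4 for the labelling] For $\xi=1$ there is an ungraded equivalence $\bigoplus_\beta\mathcal O_\beta\simeq S^{\rm DJM}\text{-mod}$. It sends $\Delta^\lambda_{\mathcal O}$ to the Weyl module labelled by $\lambda$.
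* **(O2)** [BGS, Theorems 1.1.3 and 3.11.4] The algebra $B$ has a Koszul grading. With heads in degree zero, $[V(b):L(a)]_q=p_{ba}$.
* **(O3)** [Ba, Theorem 1.1] The algebra $A_{\mathcal O}$ has a Koszul grading.

Call a finite-dimensional graded algebra $A$ *tight* if $\operatorname{rad}^kA=A_{\ge k}$ for all $k\ge0$. A tight algebra is canonically isomorphic to $\bigoplus_k\operatorname{rad}^kA/\operatorname{rad}^{k+1}A$. Hence an ungraded isomorphism between tight algebras induces a graded isomorphism with the same effect on simple modules (compare [BGS, §2.5]).

Koszul algebras are generated in degrees $0$ and $1$, so they are tight. Their graded quotients are also tight. Now $A_{\mathcal O}$ is the quotient of $B$ by the ideal generated by the idempotents of the sequences that are not column-strict. We may therefore take its Koszul grading to be the quotient grading.

Put $(D_{\mathcal O})_{\lambda\nu}=[\Delta^\lambda_{\mathcal O}:L(a(\nu))]_q$, with heads in degree zero. These entries lie in $\delta_{\lambda\nu}+q\mathbb N[q]$. From now on all matrices are indexed by $\mathcal P_\beta$.

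### Equality of the decomposition matrices

**Lemma 9.** *The matrix $D_{\mathcal O}^{-1}Z$ is bar-invariant.*

*Proof.* For $x\in\mathbb T_N$, let $\chi_\nu(x)$ be the coefficient of $\underline v_{a(\nu)}$ in $x$. By (K2), $\chi_\nu$ kills $U_\ell$ and satisfies $\chi_\nu(\bar x)=\overline{\chi_\nu(x)}$. Put $E_{\nu\lambda}=\chi_\nu(v_{a(\lambda)})$. By Proposition 8, $(EZ)_{\nu\mu}=\chi_\nu(z_\mu)$ is bar-invariant. It remains to show that $D_{\mathcal O}E=1$.

Expand classes of graded $B$-modules in the basis of Verma modules. By (O2), $E_{\nu\mu}$ is the coefficient of $[V(a(\mu))]$ in $[L(a(\nu))]$, since both are the same entry of the inverse of $(p_{ba})$. So $(D_{\mathcal O}E)_{\lambda\mu}$ is the coefficient of $[V(a(\mu))]$ in $[\Delta^\lambda_{\mathcal O}]$.

Write $V(b)^\vee$ for the dual Verma module. Then $\operatorname{Ext}^r_{\mathcal O}(V(a),V(b)^\vee)$ is $\mathbb C$ if $r=0$ and $a=b$, and is zero otherwise. So the coefficient in question is the Euler characteristic
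$$\sum_{r,k}(-1)^rq^k\dim\operatorname{Ext}^r_{B\text{-gmod}}\big(\Delta^\lambda_{\mathcal O},\,V(a(\mu))^\vee\langle k\rangle\big).$$

The ordinary, ungraded BGG resolution of $\Delta^\lambda_{\mathcal O}$ begins with $V(a(\lambda))$. Its other terms are sums of modules $V(b)$ with $b$ not column-strict. Hence the ungraded Ext groups vanish, except for a one-dimensional Hom space when $\lambda=\mu$. That space lies in degree zero, so the sum is $\delta_{\lambda\mu}$. ∎

**Proposition 10.** *We have $D=D_{\mathcal O}$.*

*Proof.* By Theorem 1 and (O1), the two matrices agree at $q=1$. In particular, $D_{\mathcal O}$ is unitriangular. By (4) and Lemma 9, the unitriangular matrix
$$W=D_{\mathcal O}^{-1}D=(D_{\mathcal O}^{-1}Z)X^{-1}$$
is bar-invariant. It is the identity at $q=1$.

Suppose that $W_{\lambda\mu}\ne0$ for some $\lambda\ne\mu$. For this $\mu$, choose such a $\lambda$ minimal. Then $D=D_{\mathcal O}W$ gives
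$$D_{\lambda\mu}=(D_{\mathcal O})_{\lambda\mu}+W_{\lambda\mu}.$$
The left side has nonnegative coefficients, and $(D_{\mathcal O})_{\lambda\mu}\in q\mathbb N[q]$. So the coefficients of $W_{\lambda\mu}$ in degrees $\le0$ are nonnegative. By bar-invariance, all its coefficients are nonnegative. Their sum is $W_{\lambda\mu}(1)=0$, a contradiction. ∎

### Proof of Theorem 2(a)

Let $P^\mu$ be the graded projective cover of $L^\mu$, and put $A=\operatorname{End}_S(\bigoplus_{\mu\in\mathcal P_\beta}P^\mu)$. This is a graded basic algebra of $S_\beta$. By Theorem 1 and (O1), there is an ungraded isomorphism $A\cong A_{\mathcal O}$ preserving labels.

The graded Cartan matrix of $A$ is $D^{\rm T}D$. That of $A_{\mathcal O}$ is $D_{\mathcal O}^{\rm T}D_{\mathcal O}$, by graded BGG reciprocity. (The duality of $\mathcal O_\beta$ has a graded version because $A_{\mathcal O}$ is tight.) So Proposition 10 gives
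$$\dim_qA=\dim_qA_{\mathcal O}.$$

It follows that $A$ has no negative degrees and that $A_0$ is spanned by the identity maps of the $P^\mu$. Hence $\operatorname{rad}A=A_{\ge1}$, and so $\operatorname{rad}^kA\subseteq A_{\ge k}$. On the other hand,
$$\dim\operatorname{rad}^kA=\dim\operatorname{rad}^kA_{\mathcal O}=\dim(A_{\mathcal O})_{\ge k}=\dim A_{\ge k}.$$
Thus $A$ is tight, and $A\cong A_{\mathcal O}$ as graded algebras, with labels preserved.

This gives $\mathsf E$. It matches the graded standard modules, since on both sides they are normalized by having their heads unshifted. Koszulity follows from (O3). ∎

### Proof of Theorem 2(b)

We write $R,S,G$ for their $\beta$-components. Put $\Pi=\operatorname{Hom}_R(G,R)$. By (5), $\Pi$ is a graded projective $S$-module, and there are graded isomorphisms
$$\operatorname{End}_S(\Pi)\cong R,\qquad \operatorname{Hom}_S(\Pi,S)\cong G.$$
So the Schur functor $\mathsf F=-\otimes_SG$ is $\operatorname{Hom}_S(\Pi,-)$.

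We claim that the indecomposable summands of $\Pi$ are, up to shift, exactly the indecomposable projective-injective $S$-modules. This may be checked without gradings.

Since $R$ is Frobenius, $\Pi$ is the linear dual of the projective left $S$-module $G$. So $\Pi$ is injective. Conversely, $G$ embeds in a free $R$-module, so $S=\operatorname{Hom}_R(G,G)$ embeds in a sum of copies of $\Pi$. Every indecomposable injective summand of $S$ is therefore a summand of $\Pi$. This proves the claim.

Hence $\Pi_{\mathcal O}=\mathsf E^{-1}(\Pi)$ is a sum of shifts of the indecomposable projective-injective objects of $\mathcal O_\beta$, each of which occurs. Its graded endomorphism algebra is $R_\beta$. This is the asserted graded Morita equivalence. The associated Schur functor is $\mathsf F^{\mathcal O}=\operatorname{Hom}(\Pi_{\mathcal O},-)$, and
$$\mathsf F\circ\mathsf E=\operatorname{Hom}_S(\Pi,\mathsf E(-))\cong\operatorname{Hom}(\Pi_{\mathcal O},-)=\mathsf F^{\mathcal O}.\qquad∎$$

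**Remark.** The cellular basis of Proposition 5 is defined over the prime field, and Koszulity of a split algebra is unaffected by field extension. So the Koszulity in Theorem 2 holds over every field of characteristic zero.

## References

[AK] S. Ariki, K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994).

[AMR] S. Ariki, A. Mathas, H. Rui, *Cyclotomic Nazarov–Wenzl algebras*, Nagoya Math. J. 182 (2006).

[Ar] S. Ariki, *On the semi-simplicity of the Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$*, J. Algebra 169 (1994).

[Ba] E. Backelin, *Koszul duality for parabolic and singular category $\mathcal O$*, Represent. Theory 3 (1999).

[BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).

[BK1] J. Brundan, A. Kleshchev, *Schur–Weyl duality for higher levels*, Selecta Math. 14 (2008).

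[BK2] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).

[BK3] J. Brundan, A. Kleshchev, *Graded decomposition numbers for cyclotomic Hecke algebras*, Adv. Math. 222 (2009).

[BK4] J. Brundan, A. Kleshchev, *The degenerate analogue of Ariki's categorification theorem*, Math. Z. 266 (2010).

[BLW] J. Brundan, I. Losev, B. Webster, *Tensor product categorifications and the super Kazhdan–Lusztig conjecture*, arXiv:1310.0349.

[DJM] R. Dipper, G. James, A. Mathas, *Cyclotomic $q$-Schur algebras*, Math. Z. 229 (1998).

[FKK] I. Frenkel, M. Khovanov, A. Kirillov Jr., *Kazhdan–Lusztig polynomials and canonical basis*, Transform. Groups 3 (1998).

[GL] J. Graham, G. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996).

[HM] J. Hu, A. Mathas, *Quiver Schur algebras for linear quivers*, Proc. London Math. Soc. 110 (2015); arXiv:1110.1699.

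[HM1] J. Hu, A. Mathas, *Graded cellular bases for the cyclotomic Khovanov–Lauda–Rouquier algebras of type $A$*, Adv. Math. 225 (2010).

[Hu] J. Humphreys, *Representations of semisimple Lie algebras in the BGG category $\mathcal O$*, Amer. Math. Soc., 2008.

[KL] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).

[Lu] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.

[LW] I. Losev, B. Webster, *On uniqueness of tensor products of irreducible categorifications*, arXiv:1303.1336.

[Mak] R. Maksimau, *Quiver Schur algebras and Koszul duality*, arXiv:1307.6013.

[Mat] A. Mathas, *Cyclotomic quiver Hecke algebras of type $A$*, arXiv:1310.2142.

[So] W. Soergel, *Kazhdan–Lusztig polynomials and a combinatoric for tilting modules*, Represent. Theory 1 (1997).

[SS] A. Sartori, C. Stroppel, *Categorification of tensor product representations of $\mathfrak{sl}_k$ and category $\mathcal O$*, arXiv:1407.4267.

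[SW] C. Stroppel, B. Webster, *Quiver Schur algebras and $q$-Fock space*, arXiv:1110.1115.

[W1] B. Webster, *Tensor product algebras in type A are Koszul*, arXiv:1209.2777.

[W2] B. Webster, *Knot invariants and higher representation theory*, Mem. Amer. Math. Soc. 250 (2017).
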